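\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Sharp comparison for subdiffusion equations]{Sharp comparison and exact decay for subdiffusion equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
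We consider the equation $\partial_t(k\ast(u-u_0))-\operatorname{div}(A(t,x)\nabla u)+\operatorname{div}F(t,x,u)=Q(t,x,u)$ in $\mathbb R^d$, $d\ge1$, with a general memory kernel $k$, a measurable matrix $A\ge\lambda>0$, and the sign conditions $\sigma\operatorname{div}_xF\ge0$, $\sigma Q\le0$.
We prove that every weak solution is less concentrated than the solution of the equation with $\lambda\Delta$ and the rearranged datum. This extends Ignat's one-dimensional time-fractional decay estimate to all dimensions and to general kernels, and gives the best constant.
For the linear equation with bounded coefficients, measurable in time and space, we prove two-sided bounds of Aronson type for the fundamental solution, with constants independent of $k$. We also find the exact decay rate of the $L^p$ norm, $1<p\le\infty$, for all data with nonzero integral.
For the fractional derivative of order $\alpha$, the rate in $L^2$ is $t^{-\alpha d/4}$ if $d\le3$, $t^{-\alpha}(\log t)^{1/2}$ if $d=4$, and $t^{-\alpha}$ if $d\ge5$. This settles a question of Kemppainen, Siljander, Vergara and Zacher in every dimension.
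\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with sharp bounds for the solutions of
\begin{equation}\label{eq:general}
\partial_t\big(k\ast(u-u_0)\big)-\dv\big(A(t,x)\nabla u\big)+\dv F(t,x,u)=Q(t,x,u),\qquad t>0,\ x\in\rd,
\end{equation}
in any dimension $d\ge1$. The symbol $\ast$ stands for the convolution in time over $(0,t)$, and $\star$ for the convolution in $x$. The kernel is always of type $\mathcal{PC}$, that is,
\begin{itemize}
\item[(K)] $k\in L^1_{loc}([0,\infty))$ is nonnegative and nonincreasing, and $k\ast l=1$ for some $l\in L^1_{loc}([0,\infty))$.
\end{itemize}
The main example is $k(t)=g_{1-\alpha}(t)=t^{-\alpha}/\Gamma(1-\alpha)$, which gives the fractional derivative of order $\alpha\in(0,1)$. Sums of fractional derivatives and derivatives of distributed order are also covered.

The matrix $A$ is measurable and need not be symmetric. The structure conditions, given in full as (A), (F) and (Q) in Section~\ref{sec:wp}, are
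\[
A(t,x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad \sigma\dv_xF(t,x,\sigma)\ge0,\qquad \sigma\,Q(t,x,\sigma)\le0 .
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\rd)$, and
\[
M:=\|u_0\|_1,\qquad \gamma:=\frac d2\Big(1-\frac1p\Big).
\]
The basic case is the linear equation
\begin{equation}\label{eq:linear}
\partial_t\big(k\ast(u-u_0)\big)-\dv\big(A(t,x)\nabla u\big)=0 .
\end{equation}
For $A=\kappa\,\Id$, $\kappa>0$, its solution is $Z_\kappa(t)\star u_0$, where $Z_\kappa(t)$ is a probability density described in Section~\ref{sec:kernels}.

For \eqref{eq:linear} with $k=g_{1-\alpha}$, Kemppainen, Siljander, Vergara and Zacher \cite{KSVZ} proved that $\|u(t)\|_2\lesssim t^{-\alpha d/(d+4)}$. For the Laplacian they found the faster rate $t^{-\min\{\alpha d/4,\alpha\}}$, $d\ne4$, and they asked whether the first rate is optimal for rough coefficients.
Ignat \cite[Theorem 1.1]{Ignat} recently answered this question for $d=1$. For \eqref{eq:general} on the line, with $k=g_{1-\alpha}$, bounded $A$ and $u_0\in L^1\cap L^\infty(\rr)$, he proved that
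\begin{equation}\label{eq:ignat}
\|u(t)\|_p\le C(\alpha)^{1-\frac1p}M\,(\lambda t^\alpha)^{-\frac12(1-\frac1p)},\qquad 1\le p\le\infty .
\end{equation}
His proof relies on the embedding $H^1(\rr)\subset L^\infty(\rr)$, and higher dimensions are left for future work.

Our main result compares \eqref{eq:general} directly with the equation with constant coefficients. Let $w^\#$ be the radially nonincreasing rearrangement of $|w|$. We write $w\prec\tilde w$ if $\int_{B_r}w^\#\,dx\le\int_{B_r}\tilde w^\#\,dx$ for every ball $B_r=\{|x|<r\}$.

\begin{theorem}[Comparison and best constants]\label{thm:main}
Assume \textup{(K)}, \textup{(A)}, \textup{(F)} and \textup{(Q)}, and let $u$ be a weak solution of \eqref{eq:general} with $u_0\in L^2(\rd)$. Then, for a.e.\ $t>0$,
\begin{equation}\label{eq:conc}
u(t)\prec Z_\lambda(t)\star u_0^\#,\qquad\text{and hence}\qquad \|u(t)\|_p\le\|Z_\lambda(t)\star u_0^\#\|_p,\quad 1\le p\le\infty .
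\end{equation}
If moreover $u_0\in L^1(\rd)$, then
\begin{equation}\label{eq:best}
u(t)\prec MZ_\lambda(t),\qquad \|u(t)\|_p\le\|Z_\lambda(t)\|_p\,M,
\end{equation}
and the constant $\|Z_\lambda(t)\|_p$ is the best possible.
\end{theorem}

Since $\|u_0^\#\|_q=\|u_0\|_q$, every $L^q$--$L^p$ estimate for the equation with $\lambda\Delta$ holds for \eqref{eq:general} with the same constant. For $k=g_{1-\alpha}$, scaling turns \eqref{eq:best} into
\[
\|u(t)\|_p\le\|Z_1(1)\|_p\,M\,(\lambda t^\alpha)^{-\gamma},
\]
and $\|Z_1(1)\|_p$ is finite exactly when $\gamma<1$, by \eqref{eq:profile} below. If $d\ge3$ and $\gamma=1$, the first relation in \eqref{eq:best} gives the same rate in weak $L^p$. On the line we obtain \eqref{eq:ignat} with the optimal value
\begin{equation}\label{eq:Calpha}
C(\alpha)=\frac1{2\,\Gamma(1-\alpha/2)} .
\end{equation}

The idea of the proof is to use as energy, in place of a norm, the largest mass that the solution puts on a set of measure $m$,
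\[
U(t,m)=\sup_{|E|=m}\int_E|u(t,x)|\,dx .
\]
This is a convex function of $u(t)$, and convexity is all that the memory term requires. Formally, its gradient is $\sgn u(t)$ times the indicator function of a level set of $|u(t)|$. Testing the equation with it, and using the sign conditions and the isoperimetric inequality, we find
\[
\partial_t\big(k\ast(U-U_0)\big)\le\lambda\,d^2|B_1|^{2/d}\,m^{2-2/d}\,\partial_m^2U,
\]
where $U_0$ is the same quantity for $u_0$. This inequality is linear, and it is an equality for $Z_\lambda\star u_0^\#$. A maximum principle in $(t,m)$ then gives \eqref{eq:conc}. For weak solutions the test function has to be regularized, and we do it in a way that preserves the convexity.

Theorem~\ref{thm:main} identifies the slowest decay in the whole class. For the linear equation we can describe each choice of coefficients, and we can do it pointwise. Let $\cE(\lambda,\Lambda)$ be the set of measurable matrix functions $A$ on $(0,\infty)\times\rd$ with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ for all $\xi\in\rd$.

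\begin{theorem}[Two-sided pointwise bounds]\label{thm:aronson}
Assume \textup{(K)} and let $A\in\cE(\lambda,\Lambda)$. There is a measurable function $Z^A$ such that, for every $u_0\in L^2(\rd)$, the weak solution of \eqref{eq:linear} is $u(t,x)=\int_\rd Z^A(t,x,y)u_0(y)\,dy$, and
\[
C_0^{-1}Z_{\kappa_1}(t,x-y)\le Z^A(t,x,y)\le C_0\,Z_{\kappa_2}(t,x-y)\qquad\text{for a.e.\ }(t,x,y).
\]
The positive constants $C_0,\kappa_1,\kappa_2$ depend only on $d$, $\lambda$ and $\Lambda$.
\end{theorem}

For $k=g_{1-\alpha}$, two-sided bounds for $Z_\kappa$ are known \cite{CKKW}. With $\varrho=|x-y|^2t^{-\alpha}$, they show that $Z_\kappa(t,x-y)$, and therefore $Z^A(t,x,y)$, lies between constant multiples of
\begin{equation}\label{eq:profile}
t^{-\alpha d/2}\times
\begin{cases}
1,&\varrho\le1,\ d=1,\\
\log(2/\varrho),&\varrho\le1,\ d=2,\\
\varrho^{1-d/2},&\varrho\le1,\ d\ge3,\\
\exp\big(-c\varrho^{1/(2-\alpha)}\big),&\varrho>1,
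\end{cases}
\end{equation}
with different values of $c>0$ in the upper and the lower bound.

The decay rates are given by a single formula, valid for all kernels. Let $s_\mu$, $\mu\ge0$, be the relaxation function, which solves $s_\mu+\mu\,l\ast s_\mu=1$. For $1<p\le\infty$ we set
\[
\cR_p(t)=\Big(\int_0^1\big(\mu^\gamma s_\mu(t)\big)^{\bar p}\,\frac{d\mu}\mu\Big)^{1/\bar p},\qquad
\bar p=\begin{cases}p,&p<\infty,\\1,&p=\infty.\end{cases}
\]

\begin{theorem}[Exact decay]\label{thm:decay}
Assume \textup{(K)}, and let $1<p\le\infty$ and $u_0\in L^1\cap L^2\cap L^p(\rd)$.
\begin{enumerate}
\item[(i)] Under \textup{(A)}, \textup{(F)} and \textup{(Q)}, every weak solution of \eqref{eq:general} satisfies
\[
\|u(t)\|_p\le C(d,p,\lambda)\big(M+\|u_0\|_p\big)\cR_p(t)\qquad\text{for a.e.\ }t>0 .
\]
\item[(ii)] If $A\in\cE(\lambda,\Lambda)$ and $\int_\rd u_0\,dx\ne0$, the weak solution of \eqref{eq:linear} satisfies
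\[
\|u(t)\|_p\ge c\,\cR_p(t)\qquad\text{for a.e.\ }t>0,
\]
where $c>0$ depends only on $d$, $p$, $\lambda$, $\Lambda$ and $u_0$.
\item[(iii)] If $\gamma<1$, then $\cR_p(t)\simeq\big(1+(1\ast l)(t)\big)^{-\gamma}$. If $k=g_{1-\alpha}$, then for $t\ge2$
\[
\cR_p(t)\simeq
\begin{cases}
t^{-\alpha\gamma},&\gamma<1,\\
t^{-\alpha}(\log t)^{1/\bar p},&\gamma=1,\\
t^{-\alpha},&\gamma>1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The case $p=2$ answers the question of \cite{KSVZ}. The rate $t^{-\alpha d/(d+4)}$ is not optimal in any dimension, and every $A\in\cE(\lambda,\Lambda)$ produces exactly the decay of the Laplacian, for which we refer to \cite{KSVZ,CQW}. Part (ii) does not extend to \eqref{eq:general}, because convection can accelerate the decay \cite[Theorem 1.3]{Ignat}.

When $A$ is independent of $t$, bounds such as \eqref{eq:profile} follow from Gaussian bounds by subordination, see Chen, Kim, Kumagai and Wang \cite{CKKW} and Johnston and Kolokoltsov \cite{JK}. For coefficients that are measurable in time, the optimal decay on bounded domains is due to Vergara and Zacher \cite{VZ}, and a weak Harnack inequality to Zacher \cite{Zacher13}. The full Harnack inequality fails for $d\ge2$ \cite{DKSZ}. We are not aware of earlier two-sided bounds in this setting.
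Our proof of Theorem~\ref{thm:aronson} writes an approximate solution as an average of solutions of ordinary parabolic equations, whose coefficients are values of $A$ at a finite sequence of times. A representation of this kind, for abstract generators, is the chronological Feynman--Kac formula of Kolokoltsov \cite{Kol}. What we add is that it can be used for weak solutions with rough coefficients, and that the estimates of Nash \cite{Nash} and Aronson \cite{Aronson} hold uniformly over the average.

For equations without memory, the comparison of concentrations goes back to Talenti \cite{Talenti} in the elliptic case and to Bandle \cite{Bandle} in the parabolic case, see also \cite{MR,ALT}. Its use for best constants in smoothing estimates is developed by V\'azquez \cite{Vazquez}. The proof of Theorem~\ref{thm:main} follows the scheme of these works, and its new part is the treatment of the memory. The sign conditions on $F$ and $Q$, and the way they are used, come from \cite{Ignat}.

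Section~\ref{sec:prelim} recalls the tools we need, and Section~\ref{sec:wp} defines weak solutions and states an existence result, which is proved in Appendix~\ref{app:wp}. Section~\ref{sec:linear} proves Theorem~\ref{thm:aronson} by means of the transfer principle of Lemma~\ref{lem:transfer}. Section~\ref{sec:energy} proves Theorem~\ref{thm:main}, with Lemma~\ref{lem:key} as the main step. Section~\ref{sec:decay} contains the proof of Theorem~\ref{thm:decay}.

\section{Preliminaries}\label{sec:prelim}

We gather here the facts on memory kernels, rearrangements and parabolic equations that are used later.

\subsection{The kernels of the equation with constant coefficients}\label{sec:kernels}
The following properties can be found in \cite[Sections 1 and 2]{KSVZ}. The kernel $l$ is nonnegative. The function $s_\mu$ belongs to $W^{1,1}_{loc}([0,\infty))$, it is nonnegative and nonincreasing, and $s_\mu(0)=1$. Its equation therefore gives
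\begin{equation}\label{eq:sbounds}
1-\mu(1\ast l)(t)\le s_\mu(t)\le\frac1{1+\mu(1\ast l)(t)} .
\end{equation}
For $k=g_{1-\alpha}$ one has
\begin{equation}\label{eq:ML}
\frac1{1+\Gamma(1-\alpha)\mu t^\alpha}\le s_\mu(t)\le\frac1{1+\mu t^\alpha/\Gamma(1+\alpha)} .
\end{equation}
For every $t>0$ there is a probability measure $\pi_t$ on $[0,\infty)$ such that
\begin{equation}\label{eq:pi}
s_\mu(t)=\int e^{-\mu\tau}\,\pi_t(d\tau),\qquad\mu\ge0,
\end{equation}
and $\pi_t(\{0\})=0$ by \eqref{eq:sbounds}. With the heat kernel $G(\tau,x)=(4\pi\tau)^{-d/2}e^{-|x|^2/(4\tau)}$, we define
\begin{equation}\label{eq:Z}
Z_\kappa(t,x)=\int G(\kappa\tau,x)\,\pi_t(d\tau).
\end{equation}
This is a radially nonincreasing probability density in $x$. The convolution with it is the Fourier multiplier $s_{\kappa|\xi|^2}(t)$.

\subsection{Yosida approximations and convexity}
For $n\in\mathbb N$ let $k_n=ns_n$ and $h_n=-s_n'\ge0$, so that $s_n+1\ast h_n=1$. By \cite[Section 2]{Zacher09}, $k_n=k\ast h_n$, and $h_n\ast f\to f$ in $L^q(0,T;X)$ whenever $f\in L^q(0,T;X)$, $1\le q<\infty$ and $X$ is a Hilbert space. In particular, $k_n\to k$ in $L^1(0,T)$. For $y\in L^1(0,T;X)$ and $y_0\in X$, differentiation gives
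\begin{equation}\label{eq:yosida}
\begin{split}
\tfrac1n\,\partial_t\big(k_n\ast(y-y_0)\big)(t)&=y(t)-s_n(t)y_0-(h_n\ast y)(t)\\
&=s_n(t)\big(y(t)-y_0\big)+\int_0^th_n(t-s)\big(y(t)-y(s)\big)\,ds .
\end{split}
\end{equation}

A \emph{weight} is a nonnegative function $\eta\in C^1([0,T])$ with $\eta(T)=0$. The weak form of $\int_0^T\eta\,\partial_t(k\ast y)\,dt$ is
\[
\cD_\eta[y]:=-\int_0^T\eta'(t)\,(k\ast y)(t)\,dt,
\]
which is a continuous linear functional of $y\in L^1(0,T)$. The next lemma is the usual convexity inequality (see \cite[Section 6]{KSVZ}), written for a functional.

\begin{lemma}[Convexity]\label{lem:convex}
Let $\Omega$ be a ball or $\rd$. Let $u\in L^2(0,T;L^2(\Omega))$, $u_0\in L^2(\Omega)$ and $f\in L^2(0,T;H^{-1}(\Omega))$ satisfy $k\ast(u-u_0)=1\ast f$. Let $\Phi:L^2(\Omega)\to\rr$ and $\zeta\in L^2(0,T;H^1_0(\Omega))$ be such that $\Phi(u)\in L^1(0,T)$ and, for a.e.\ $t$,
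\[
\Phi(w)\ge\Phi(u(t))+\int_\Omega\zeta(t)\big(w-u(t)\big)\,dx\qquad\text{for all }w\in L^2(\Omega).
\]
Then, for every weight $\eta$,
\[
\cD_\eta\big[\Phi(u)-\Phi(u_0)\big]\le\int_0^T\eta\,\langle f,\zeta\rangle\,dt .
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:yosida} to $u$ and to $\Phi(u)$. Since $s_n,h_n\ge0$, the hypothesis with $w=u_0$ and $w=u(s)$ gives
\begin{equation}\label{eq:convexn}
\partial_t\big(k_n\ast(\Phi(u)-\Phi(u_0))\big)\le\int_\Omega\zeta\,\partial_t\big(k_n\ast(u-u_0)\big)\,dx\qquad\text{a.e.\ in }(0,T).
\end{equation}
Convolving the equation with $h_n$, we see that the right-hand side equals $\langle h_n\ast f,\zeta\rangle$. It remains to multiply by $\eta$, integrate by parts on the left, and let $n\to\infty$.
\end{proof}

\subsection{Rearrangements}
For $w\in L^2(\rd)$ let $w^*$ be the nonincreasing rearrangement of $|w|$ on $(0,\infty)$, so that $w^\#(x)=w^*(|B_1||x|^d)$. The \emph{concentration} of $w$ is
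\begin{equation}\label{eq:C}
\cC[w](m):=\int_0^mw^*(r)\,dr=\sup\Big\{\int_\rd wz\,dx:\ |z|\le1,\ \int_\rd|z|\,dx\le m\Big\}.
\end{equation}
The relation $w\prec\tilde w$ means that $\cC[w]\le\cC[\tilde w]$, and it implies $\|w\|_p\le\|\tilde w\|_p$ for $1\le p\le\infty$ \cite[Ch.~2]{BS}. Let
\[
I(m)=d\,|B_1|^{1/d}m^{1-1/d}
\]
be the perimeter of a ball of measure $m$. If $w\in H^1(\rd)$, then $w^*$ is locally absolutely continuous on $(0,\infty)$, and the P\'olya--Szeg\H{o} inequality \cite{BZ} states that
\begin{equation}\label{eq:PS}
\int_0^\infty I(m)^2\,|(w^*)'(m)|^2\,dm=\int_\rd|\nabla w^\#|^2\,dx\le\int_\rd|\nabla w|^2\,dx .
\end{equation}

\subsection{Parabolic equations without memory}
For $a\in\cE(\lambda,\Lambda)$ and $u_0\in L^2(\rd)$, let $w_a\in C([0,\infty);L^2(\rd))\cap L^2_{loc}([0,\infty);H^1(\rd))$ be the solution of
\[
\partial_\tau w=\dv\big(a(\tau,x)\nabla w\big),\qquad w(0)=u_0 .
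\]
By the theory of Nash and Aronson \cite{Nash,Aronson}, $w_a(\tau,x)=\int_\rd K_a(\tau,x,y)u_0(y)\,dy$, where the kernel is continuous, $\int_\rd K_a(\tau,x,y)\,dx=1$, and
\begin{gather}
C_0^{-1}G(\kappa_1\tau,x-y)\le K_a(\tau,x,y)\le C_0\,G(\kappa_2\tau,x-y),\label{eq:gauss}\\
|K_a(\tau,x,y)-K_a(\tau,x,0)|\le C_0\Big(\frac{|y|}{\sqrt\tau}\Big)^{\delta}\big(G(\kappa_2\tau,x-y)+G(\kappa_2\tau,x)\big).\label{eq:holder}
\end{gather}
The positive constants $C_0,\kappa_1,\kappa_2,\delta$ depend only on $d,\lambda,\Lambda$. By scaling, they are the same for all $\tau>0$. The bound \eqref{eq:holder} is the interior H\"older estimate for the adjoint equation combined with \eqref{eq:gauss}, after increasing $C_0$ and $\kappa_2$.

\section{Well-posedness}\label{sec:wp}

We now fix the hypotheses and the notion of solution. Let $\lambda>0$, and let $L_N$, $N>0$, be constants.
\begin{itemize}
\item[(A)] $A\in L^\infty_{loc}([0,\infty)\times\rd;\rr^{d\times d})$ and $A(t,x)\xi\cdot\xi\ge\lambda|\xi|^2$ for all $\xi\in\rd$.
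\item[(F)] $F$ takes values in $\rd$, is measurable in $t$ and, for a.e.\ $t$, is of class $C^1$ in $(x,\sigma)$, with
\[
F(t,x,0)=0,\qquad\sigma\dv_xF(t,x,\sigma)\ge0,\qquad|\partial_\sigma F(t,x,\sigma)|\le L_N\ \text{ for }|\sigma|\le N .
\]
\item[(Q)] $Q$ is measurable in $(t,x)$ and $L_N$-Lipschitz in $\sigma\in[-N,N]$, with $Q(t,x,0)=0$ and $\sigma Q(t,x,\sigma)\le0$.
\end{itemize}
We abbreviate $F(t,x,u(t,x))$ to $F(u)$, and similarly for $Q$.

\begin{definition}\label{def:weak}
A function $u$ is a \emph{weak solution} of \eqref{eq:general} with datum $u_0\in L^2(\rd)$ if, for every $T>0$,
\begin{enumerate}
\item[(W1)] $u\in L^2(0,T;H^1(\rd))$, and $F(u)$ and $Q(u)$ are square integrable on $(0,T)\times\rd$;
\item[(W2)] $(1+|x|)^{-1}\min\{|u|,1\}\,|A\nabla u|$ is integrable on $(0,T)\times\rd$;
\item[(W3)] for every ball $\Omega$, the following identity holds in $L^2(0,T;H^{-1}(\Omega))$:
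\[
k\ast(u-u_0)=1\ast f,\qquad f=\dv\big(A\nabla u-F(u)\big)+Q(u).
\]
\end{enumerate}
\end{definition}

Condition (W2) follows from (W1) when $|A|\le C(1+|x|)$. If $A$ is bounded, then (W3) also holds with $\Omega=\rd$. For $d=1$ and $k=g_{1-\alpha}$, the equations and the weak solutions of \cite{Ignat} are included in this setting.

Let $A\in\cE(\lambda,\Lambda)$, and let $\cA(t)=-\dv(A(t,\cdot)\nabla):H^1(\rd)\to H^{-1}(\rd)$. By \cite[Theorem 3.1]{Zacher09}, for all $u_0\in L^2(\rd)$ and $g\in L^2(0,T;H^{-1}(\rd))$ there is exactly one $u\in L^2(0,T;H^1(\rd))$ with
\begin{equation}\label{eq:zacher}
k\ast(u-u_0)=1\ast(g-\cA u).
\end{equation}
Hence \eqref{eq:linear} has a unique weak solution. For $A=\kappa\,\Id$ it is $Z_\kappa(t)\star u_0$. This follows by the Fourier transform from the identity $k\ast(s_\mu-1)=-\mu\,(1\ast s_\mu)$, which also gives the bound $\mu\int_0^Ts_\mu^2\,dt\le\|k\|_{L^1(0,T)}$ needed for (W1).

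We fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and we put $\chi_R=\chi(\cdot/R)$ for $R\ge1$ and $\chi_\infty=1$. For $\theta\ge0$ and $0<\eps<1$ let
\[
\beta_\theta(\sigma)=\sgn(\sigma)\min\Big\{1,\frac{(|\sigma|-\theta)_+}\eps\Big\}.
\]
The following variant of a lemma of \cite[Section 3]{Ignat} shows that the nonlinear terms have a sign on these truncations.

\begin{lemma}\label{lem:sign}
Assume \textup{(F)} and \textup{(Q)}. For a.e.\ $t$ and all $w\in H^1(\rd)$, $\theta\ge0$ and $0<\eps<1$,
\[
\int_\rd\big(F(t,x,w)\cdot\nabla\beta_\theta(w)+Q(t,x,w)\beta_\theta(w)\big)\,dx\le0 .
\]
\end{lemma}

\begin{proof}
The term with $Q$ is nonpositive at every point. For $0\le b\in C_c(\rr)$ let
\[
\mathcal F(x,\sigma)=\int_0^\sigma b(r)F(t,x,r)\,dr .
\]
By (F), $|\mathcal F(x,\sigma)|\le C\sigma^2$ and $\dv_x\mathcal F\ge0$. Hence $\mathcal F(\cdot,w)\in L^1(\rd)$, and the chain rule gives $\dv[\mathcal F(x,w)]\ge b(w)F(t,x,w)\cdot\nabla w$. The last function is integrable, being bounded in modulus by $C|w||\nabla w|$. Testing with $\chi_R$ and letting $R\to\infty$, we get
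\[
\int_\rd b(w)F(t,x,w)\cdot\nabla w\,dx\le0 .
\]
We conclude by letting $b$ increase to $\eps^{-1}1_{\{\theta<|r|<\theta+\eps\}}$.
\end{proof}

\begin{theorem}\label{thm:wp}
Assume \textup{(K)}, \textup{(F)} and \textup{(Q)}, and let $A\in\cE(\lambda,\Lambda)$. For every $u_0\in L^2\cap L^\infty(\rd)$, equation \eqref{eq:general} has exactly one weak solution.
\end{theorem}

This theorem is not used in Sections~\ref{sec:linear}--\ref{sec:decay}.

\section{The linear equation}\label{sec:linear}

In this section $A\in\cE(\lambda,\Lambda)$, and $u$ is the weak solution of \eqref{eq:linear} with datum $u_0\in L^2(\rd)$. After a change on a null set, $A$ is a Borel function and satisfies its bounds everywhere. We expand the Yosida approximations of $u$ in products of resolvents, and we use the expansion to pass estimates from $w_a$ to $u$.

\subsection{Products of resolvents}
For fixed $t$, the operator $-\cA(t)$ generates a contraction semigroup on $L^2(\rd)$, which solves the parabolic equation with the frozen matrix $A(t,\cdot)$. Let
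\begin{equation}\label{eq:resolvent}
J_n(t)=n\big(n+\cA(t)\big)^{-1}=\int_0^\infty ne^{-n\tau}e^{-\tau\cA(t)}\,d\tau .
\end{equation}
These operators are contractions on $L^2(\rd)$, and they are bounded from $L^2(\rd)$ to $H^1(\rd)$ uniformly in $t$. They are strongly measurable in $t$, because they are limits of the fixed point iteration in the proof of the Lax--Milgram lemma. With $t_0=t$, we define
\begin{equation}\label{eq:series}
u_n(t)=\sum_{j\ge0}\ \int\limits_{t>t_1>\dots>t_j>0}s_n(t_j)\prod_{i=1}^jh_n(t_{i-1}-t_i)\ J_n(t_0)\cdots J_n(t_j)u_0\ dt_1\cdots dt_j,
\end{equation}
where the term $j=0$ is $s_n(t)J_n(t)u_0$. The scalar factors are nonnegative and do not depend on $A$.

\begin{lemma}\label{lem:series}
The series \eqref{eq:series} converges absolutely in $L^2(\rd)$, with $\|u_n(t)\|_2\le\|u_0\|_2$. Moreover, $u_n\to u$ weakly in $L^2(0,T;H^1(\rd))$ for every $T>0$.
\end{lemma}

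\begin{proof}
The $j$-th term has norm at most $(h_n^{\ast j}\ast s_n)(t)\|u_0\|_2$. Since $s_n=1-h_n\ast1$,
\[
\sum_{j=0}^Nh_n^{\ast j}\ast s_n=1-h_n^{\ast(N+1)}\ast1\le1,
\]
which proves the first claim. Each term of the series is the image of the previous one under the map $y\mapsto J_n(\cdot)(h_n\ast y)$. Therefore
\[
u_n(t)=J_n(t)\big[s_n(t)u_0+(h_n\ast u_n)(t)\big].
\]
Thus $u_n\in L^\infty(0,T;H^1(\rd))$, and by \eqref{eq:yosida},
\[
\partial_t\big(k_n\ast(u_n-u_0)\big)+\cA u_n=0 .
\]
We pair this equation with $u_n$, use \eqref{eq:convexn} for $u_n$ with $\Phi=\frac12\|\cdot\|_2^2$, and integrate in time. The result is
\[
2\lambda\int_0^T\|\nabla u_n\|_2^2\,dt\le\|k_n\|_{L^1(0,T)}\|u_0\|_2^2 .
\]
So $(u_n)$ is bounded in $L^2(0,T;H^1(\rd))$. Since $k_n\ast(u_n-u_0)=-1\ast\cA u_n$ and $k_n\to k$ in $L^1(0,T)$, every weak limit point solves \eqref{eq:zacher} with $g=0$, and hence equals $u$.
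\end{proof}

\subsection{The transfer principle and the fundamental solution}
The next lemma says that a linear inequality which holds for all parabolic equations in the class also holds for the equation with memory.

\begin{lemma}[Transfer principle]\label{lem:transfer}
Let $\kappa>0$ and $v_0,\varphi\in L^2(\rd)$. Assume that
\[
\int_\rd\big(w_a(\tau)-G(\kappa\tau)\star v_0\big)\varphi\,dx\ge0\qquad\text{for all }a\in\cE(\lambda,\Lambda)\text{ and }\tau>0 .
\]
Then
\[
\int_\rd\big(u(t)-Z_\kappa(t)\star v_0\big)\varphi\,dx\ge0\qquad\text{for a.e.\ }t>0 .
\]
\end{lemma}

\begin{proof}
Fix $t_0,\dots,t_j$, and write $\bar\tau=\tau_0+\dots+\tau_j$. By \eqref{eq:resolvent},
\[
J_n(t_0)\cdots J_n(t_j)u_0=\int_{(0,\infty)^{j+1}}n^{j+1}e^{-n\bar\tau}\,e^{-\tau_0\cA(t_0)}\cdots e^{-\tau_j\cA(t_j)}u_0\ d\tau_0\cdots d\tau_j .
\]
Let $a$ be equal to $A(t_j,\cdot),\dots,A(t_0,\cdot)$ on consecutive intervals of lengths $\tau_j,\dots,\tau_0$, and to $A(t_0,\cdot)$ afterwards. Then $a\in\cE(\lambda,\Lambda)$ and
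\[
e^{-\tau_0\cA(t_0)}\cdots e^{-\tau_j\cA(t_j)}u_0=w_a(\bar\tau).
\]
For the matrix $\kappa\,\Id$ and the datum $v_0$, the corresponding product is $G(\kappa\bar\tau)\star v_0$. The hypothesis therefore gives
\[
\int_\rd\Big(J_n(t_0)\cdots J_n(t_j)u_0-\big(n(n-\kappa\Delta)^{-1}\big)^{j+1}v_0\Big)\varphi\,dx\ge0 .
\]
Let $v_n$ be the series \eqref{eq:series} for $\kappa\,\Id$ and $v_0$. The two series have the same nonnegative scalar factors, so $\int_\rd(u_n(t)-v_n(t))\varphi\,dx\ge0$. This inequality is preserved by the weak limits of Lemma~\ref{lem:series}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aronson}]
We first bound the solutions and then construct the kernel.

\emph{Step 1. Nonnegative data.}
Let $u_0\ge0$ and let $E'\subset\rd$ be a dyadic cube. By \eqref{eq:gauss}, Lemma~\ref{lem:transfer} applies with $(\kappa,v_0,\varphi)=(\kappa_1,C_0^{-1}u_0,1_{E'})$ and with $(\kappa,v_0,\varphi)=(\kappa_2,C_0u_0,-1_{E'})$. There are countably many such cubes, and so
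\begin{equation}\label{eq:twosided}
C_0^{-1}Z_{\kappa_1}(t)\star u_0\le u(t)\le C_0\,Z_{\kappa_2}(t)\star u_0\qquad\text{a.e.\ in }(0,\infty)\times\rd .
\end{equation}

\emph{Step 2. The kernel.}
The solution map $S:u_0\mapsto u$ is linear, and by Lemma~\ref{lem:series} it is bounded from $L^2(\rd)$ to $L^2((0,T)\times\rd)$. For dyadic cubes $E\subset[0,\infty)\times\rd$ and $E'\subset\rd$, let
\[
\mathcal L(1_{E\times E'})=\int_ES1_{E'}\,dx\,dt .
\]
By bilinearity, $\mathcal L$ extends to the span of these indicator functions. Let $\nu$ be the locally finite measure $Z_{\kappa_2}(t,x-y)\,dt\,dx\,dy$. Every $\phi$ in the span can be written with disjoint sets $E\times E'$, so \eqref{eq:twosided} gives $|\mathcal L\phi|\le C_0\|\phi\|_{L^1(\nu)}$. The span is dense in $L^1(\nu)$. Hence $\mathcal L$ is represented by a function $b$ with $|b|\le C_0$, and we set
\[
Z^A(t,x,y)=b(t,x,y)Z_{\kappa_2}(t,x-y).
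\]
The upper bound is clear. By \eqref{eq:twosided}, the lower bound holds after integration over every $E\times E'$, and thus almost everywhere. The representation formula holds for $u_0=1_{E'}$ by construction. It extends to $L^2(\rd)$ by linearity, density and Young's inequality.
\end{proof}

\section{Energy methods}\label{sec:energy}

This section is devoted to Theorem~\ref{thm:main}. We assume (K), (A), (F) and (Q), we let $u$ be a weak solution of \eqref{eq:general}, and we write
\[
U(t,m)=\cC[u(t)](m),\qquad U_0(m)=\cC[u_0](m).
\]
We regularize the functional $\cC$, derive an inequality for $U$, and compare $U$ with the concentration of $Z_\lambda\star u_0^\#$.

\subsection{The regularized concentration}
Fix $m>0$ and $0<\eps<1$. We add a quadratic term and a cut-off to \eqref{eq:C}. For $1\le R\le\infty$ and $w\in L^2(\rd)$ let
\begin{align*}
\Phi_R(w)&=\sup\Big\{\int_\rd\chi_R\Big(wz-\frac\eps2z^2\Big)dx:\ |z|\le1,\ \int_\rd\chi_R|z|\,dx\le m\Big\},\\
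\theta_R(w)&=\min\Big\{\theta\ge0:\ \int_\rd\chi_R|\beta_\theta(w)|\,dx\le m\Big\}.
\end{align*}
The last integral is a nonincreasing function of $\theta$. It is finite and continuous for $\theta>0$, it tends to $0$ at infinity, and it is right-continuous at $0$, where it may be infinite. Hence the minimum exists, and
\begin{equation}\label{eq:level}
\theta_R(w)=0\qquad\text{or}\qquad\int_\rd\chi_R|\beta_{\theta_R(w)}(w)|\,dx=m .
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $w\in L^2(\rd)$ and $z_R=\beta_{\theta_R(w)}(w)$.
\begin{enumerate}
\item[(a)] $\Phi_R$ is $\sqrt m$-Lipschitz on $L^2(\rd)$, $\Phi_R(0)=0$, and $|\Phi_\infty(w)-\cC[w](m)|\le\eps m/2$.
\item[(b)] The supremum in $\Phi_R(w)$ is attained at $z_R$, and for all $\tilde w\in L^2(\rd)$,
\[
\Phi_R(\tilde w)\ge\Phi_R(w)+\int_\rd\chi_Rz_R\,(\tilde w-w)\,dx .
\]
\item[(c)] As $R\to\infty$, $\theta_R(w)\to\theta_\infty(w)$ and $\Phi_R(w)\to\Phi_\infty(w)$.
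\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every admissible $z$ satisfies $\|\chi_Rz\|_2^2\le\int_\rd\chi_Rz^2\,dx\le m$. The claims follow from this and \eqref{eq:C}.

(b) Let $\theta=\theta_R(w)$. The function $z\mapsto\sigma z-\frac\eps2z^2-\theta|z|$ attains its maximum over $[-1,1]$ at $z=\beta_\theta(\sigma)$. Thus, for every admissible $z$,
\[
\int_\rd\chi_R\Big(wz-\frac\eps2z^2\Big)dx\le\int_\rd\chi_R\Big(wz_R-\frac\eps2z_R^2\Big)dx+\theta\int_\rd\chi_R\big(|z|-|z_R|\big)\,dx .
\]
The last term is nonpositive by \eqref{eq:level}, so $z_R$ is a maximizer. Using it as a competitor for $\tilde w$ gives the inequality.

(c) Since $\chi_R$ increases to $1$, the levels $\theta_R(w)$ increase to some $\theta\le\theta_\infty(w)$. By Fatou's lemma, $\int_\rd|\beta_\theta(w)|\,dx\le m$, and so $\theta=\theta_\infty(w)$. The second limit follows from (b) by dominated convergence, because $|z_R|\le|w|/\eps$.
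\end{proof}

The dissipation that corresponds to $\Phi_\infty$ is
\[
D_\eps(w)=\frac1\eps\int_{\{\theta<|w|<\theta+\eps\}}|\nabla w|^2\,dx,\qquad\theta=\theta_\infty(w),
\]
where the level $\theta$ depends on $\eps$ and $m$.

\begin{lemma}\label{lem:dissipation}
If $w\in H^1(\rd)$ and $w^*$ is differentiable at $m$, then
\[
\liminf_{\eps\to0}D_\eps(w)\ge-I(m)^2\,(w^*)'(m).
\]
\end{lemma}

\begin{proof}
We may assume that $(w^*)'(m)<0$. For small $h>0$ we then have
\[
w^*(m-h)>w^*(m)>w^*(m+h)>0 .
\]
Let $\eps$ be smaller than the three gaps in this chain, and let $\theta=\theta_\infty(w)$. Since $\int_0^\infty\beta_0(w^*)\,dr\ge m+h$, we have $\theta>0$, and \eqref{eq:level} gives $\int_0^\infty\beta_\theta(w^*)\,dr=m$. As $w^*$ is continuous and nonincreasing, this integral would be smaller than $m$ if $w^*(m)<\theta$, and larger than $m$ if $w^*(m)>\theta+\eps$. Hence $\theta\le w^*(m)\le\theta+\eps$, and there are points $m_1,m_2$ with
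\[
m-h<m_1\le m\le m_2<m+h,\qquad w^*(m_1)=\theta+\eps,\qquad w^*(m_2)=\theta .
\]
We apply \eqref{eq:PS} to $\eps\beta_\theta(w)$, whose rearrangement is $\eps\beta_\theta(w^*)$. Together with the Cauchy--Schwarz inequality, this gives
\[
D_\eps(w)\ge\frac{I(m_1)^2}\eps\int_{m_1}^{m_2}|(w^*)'|^2\,dr\ge I(m-h)^2\,\frac{w^*(m_1)-w^*(m_2)}{m_2-m_1}.
\]
Since $m_1\le m\le m_2$, the last quotient tends to $-(w^*)'(m)$ as $h\to0$, uniformly in $m_1$ and $m_2$.
\end{proof}

\subsection{The inequality for the concentration}
For a.e.\ $t$ we have $\partial_m^2U(t,\cdot)=(u(t)^*)'$. By (W1) and \eqref{eq:PS},
\begin{equation}\label{eq:regU}
U\in L^2\big(0,T;W^{2,2}(m_1,m_2)\big),\qquad 0<m_1<m_2<\infty .
\end{equation}

\begin{lemma}\label{lem:key}
For every weight $\eta$ and a.e.\ $m>0$,
\begin{equation}\label{eq:key}
\cD_\eta\big[U(\cdot,m)-U_0(m)\big]\le\lambda I(m)^2\int_0^T\eta(t)\,\partial_m^2U(t,m)\,dt .
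\end{equation}
The function $V(t,m)=\cC[Z_\lambda(t)\star u_0^\#](m)$ satisfies the same relation with equality.
\end{lemma}

\begin{proof}
We test the equation with the gradient of $\Phi_R$ (Step 1), and we remove first the cut-off (Step 2) and then the regularization (Step 3). Step 4 treats $V$. By Fubini's theorem, almost every $m$ has the property that $u(t)^*$ is differentiable at $m$ for a.e.\ $t$. We fix such an $m$.

\emph{Step 1. The test function.}
For $1\le R\le\infty$ let
\[
\theta_R(t)=\theta_R(u(t)),\qquad\zeta_R(t)=\chi_R\,\beta_{\theta_R(t)}(u(t)).
\]
The level $\theta_R$ is measurable in $t$, because $\theta_R(t)\le c$ is equivalent to $\int_\rd\chi_R|\beta_c(u(t))|\,dx\le m$. Moreover, $\|\zeta_R(t)\|_{H^1}\le C\eps^{-1}\|u(t)\|_{H^1}$, with $C$ independent of $R$. For $R<\infty$, Lemma~\ref{lem:Phi}(a)--(b) allows us to use Lemma~\ref{lem:convex} with $\Omega=B_{2R}$, $\Phi=\Phi_R$ and $\zeta=\zeta_R$. By (W3) and (A), we obtain
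\begin{multline*}
\cD_\eta\big[\Phi_R(u)-\Phi_R(u_0)\big]+\frac\lambda\eps\int_0^T\eta\int_{\{\theta_R<|u|<\theta_R+\eps\}}\chi_R|\nabla u|^2\,dx\,dt\\
\le\int_0^T\eta\int_\rd\Big(-\beta_{\theta_R}(u)\,A\nabla u\cdot\nabla\chi_R+F(u)\cdot\nabla\zeta_R+Q(u)\zeta_R\Big)\,dx\,dt .
\end{multline*}

\emph{Step 2. The limit $R\to\infty$.}
By Lemma~\ref{lem:Phi}(a) and (c), $\Phi_R(u)\to\Phi_\infty(u)$ in $L^1(0,T)$, $\Phi_R(u_0)\to\Phi_\infty(u_0)$, and $\theta_R(t)\to\theta_\infty(t)$ for a.e.\ $t$. The set in the second term is defined by strict inequalities, so Fatou's lemma bounds the lower limit of that term from below by $\lambda\int_0^T\eta\,D_\eps(u)\,dt$. On the right-hand side,
\[
|\beta_{\theta_R}(u)|\,|\nabla\chi_R|\le\frac C\eps\,\frac{\min\{|u|,1\}}{1+|x|}\,1_{\{|x|\ge R\}},
\]
and so the term with $A$ tends to $0$ by (W2). The functions $\zeta_R$ are bounded in $L^2(0,T;H^1(\rd))$ and converge a.e.\ to $\zeta_\infty$, hence they converge weakly. By (W1), the terms with $F$ and $Q$ converge to the same terms with $\zeta_\infty$, whose sum is nonpositive by Lemma~\ref{lem:sign}. We arrive at
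\[
\cD_\eta\big[\Phi_\infty(u)-\Phi_\infty(u_0)\big]+\lambda\int_0^T\eta(t)\,D_\eps(u(t))\,dt\le0 .
\]

\emph{Step 3. The limit $\eps\to0$.}
By Lemma~\ref{lem:Phi}(a), the first term tends to the left-hand side of \eqref{eq:key}. Fatou's lemma and Lemma~\ref{lem:dissipation}, applied to the second term, give \eqref{eq:key}.

\emph{Step 4. The radial solution.}
The function $v(t)=Z_\lambda(t)\star u_0^\#$ is a convolution of two nonnegative radially nonincreasing functions, so $v(t)=v(t)^\#$. Given $\psi\in C_c^\infty(0,\infty)$, let $\varphi(x)=\int_{|B_1||x|^d}^\infty\psi(r)\,dr$. Then $\varphi\in C_c^\infty(\rd)$, and the substitution $m=|B_1||x|^d$ gives
\[
\int_\rd\big(v-u_0^\#\big)\varphi\,dx=\int_0^\infty(V-U_0)\,\psi\,dm,\qquad-\int_\rd\nabla v\cdot\nabla\varphi\,dx=\int_0^\infty I^2\,\partial_m^2V\,\psi\,dm .
\]
We test the identity (W3) for $v$ with $-\eta'(t)\varphi(x)$. Since $\psi$ is arbitrary, the equality follows for a.e.\ $m$.
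\end{proof}

\subsection{Comparison}
The inequality \eqref{eq:key} is linear, and its coefficients do not depend on time. It can therefore be mollified in time, after which a pointwise maximum principle applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be as in Lemma~\ref{lem:key}, let $W=U-V$, and fix $T>0$.

\emph{Step 1. Mollification.}
We have $W(t,0)=0$ and
\[
|W(t,m)-W(t,m')|\le\big(\|u(t)\|_2+\|u_0\|_2\big)|m-m'|^{1/2}.
\]
Let $0\le\rho\in C_c^\infty(0,\infty)$, extended by zero, and let $Y=\rho\ast W$. Then $Y$ and $\partial_tY$ are continuous on $[0,T]\times[0,\infty)$, with $Y(0,m)=0$ and $|Y|\le C\sqrt m$. By \eqref{eq:regU}, which also holds for $V$, each $Y(t,\cdot)$ belongs to $W^{2,2}_{loc}(0,\infty)$. For every $t\in(0,T]$, Lemma~\ref{lem:key} with the weight $\eta=\rho(t-\cdot)$ gives
\begin{equation}\label{eq:Y}
(k\ast\partial_tY)(t,m)\le\lambda I(m)^2\,\partial_m^2Y(t,m)\qquad\text{for a.e.\ }m>0 .
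\end{equation}

\emph{Step 2. The maximum principle.}
Suppose that $Y$ is positive somewhere. Then, for small $c>0$, the function $Y(t,m)-cm$ has a positive maximum on $[0,T]\times[0,\infty)$, attained on a compact set. Let $(t_0,m_0)$ be a maximum point with the smallest $t_0$. Then $t_0>0$, $m_0>0$, and $Y(t,m_0)<Y(t_0,m_0)$ for $t<t_0$.

The kernel $k$ is nonincreasing, and it is unbounded because $k\ast l=1$. So, for every $r>0$, the set $\{s\in(0,t_0):k(s)>r\}$ is an interval with endpoints $0$ and $\sigma(r)>0$. By Fubini's theorem,
\[
(k\ast\partial_tY)(t_0,m_0)=\int_0^\infty\big(Y(t_0,m_0)-Y(t_0-\sigma(r),m_0)\big)\,dr>0 .
\]
By continuity and \eqref{eq:Y}, $\partial_m^2Y(t_0,\cdot)>0$ a.e.\ near $m_0$. Thus $Y(t_0,m)-cm$ is strictly convex near its maximum point $m_0$, which is impossible. Hence $Y\le0$.

Letting $\rho$ tend to the Dirac mass at $0$, we get $W(\cdot,m)\le0$ a.e., for every $m$. Since $W$ is continuous in $m$, for a.e.\ $t$ we have $W(t,m)\le0$ for all $m$. This proves \eqref{eq:conc}.

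\emph{Step 3. The best constant.}
By \eqref{eq:C} and Fubini's theorem, $\cC[Z_\lambda(t)\star u_0^\#]\le M\,\cC[Z_\lambda(t)]$, which gives \eqref{eq:best}. For $A=\lambda\,\Id$, $F=0$, $Q=0$ and $u_0=G(\tau)$, we have $M=1$, and $u(t)\to Z_\lambda(t)$ in $L^1(\rd)$ as $\tau\to0$. Hence $\liminf_{\tau\to0}\|u(t)\|_p\ge\|Z_\lambda(t)\|_p$, and the constant cannot be lowered.
\end{proof}

\begin{remark}[The constant on the line]
Let $d=1$ and $k=g_{1-\alpha}$. The Laplace transform of $s_\mu$ is $z^{\alpha-1}/(z^\alpha+\mu)$. Hence the transform of $\|Z_1(t)\|_\infty=Z_1(t,0)$ is
\[
\frac1{2\pi}\int_\rr\frac{z^{\alpha-1}}{z^\alpha+\xi^2}\,d\xi=\frac12z^{\alpha/2-1},\qquad\text{so that}\qquad Z_1(t,0)=\frac{t^{-\alpha/2}}{2\,\Gamma(1-\alpha/2)} .
\]
Interpolation with $\|u(t)\|_1\le M$ gives \eqref{eq:ignat} with the constant \eqref{eq:Calpha}.
\end{remark}

\section{Sharp decay}\label{sec:decay}

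We prove Theorem~\ref{thm:decay} by comparing $u(t)$, from above and from below, with the profile
\[
P(t,x)=\int\big(1+\tau+|x|^2\big)^{-d/2}\,\pi_t(d\tau).
\]

\begin{lemma}\label{lem:P}
For $1<p\le\infty$ we have $\|P(t)\|_p\simeq\cR_p(t)$, with constants depending only on $d$ and $p$.
\end{lemma}

\begin{proof}
Let
\[
\psi(\mu)=\mu^{d/2}s_\mu(t)1_{(0,1)}(\mu),\qquad\Psi(\nu)=\int_0^\nu\psi(\mu)\,\frac{d\mu}\mu .
\]
Since $\int_0^\nu\mu^{d/2-1}e^{-\mu\tau}\,d\mu\simeq(\tau+1/\nu)^{-d/2}$, formula \eqref{eq:pi} gives $P(t,x)\simeq\Psi(|x|^{-2})$. Hence $\|P(t)\|_\infty\simeq\Psi(1)=\cR_\infty(t)$. For $p<\infty$,
\[
\|P(t)\|_p^p\simeq\int_0^\infty\Psi(\nu)^p\,\nu^{-d/2}\,\frac{d\nu}\nu,\qquad\cR_p(t)^p=\int_0^\infty\psi(\nu)^p\,\nu^{-d/2}\,\frac{d\nu}\nu .
\]
By Hardy's inequality, the first integral is at most $(2p/d)^p$ times the second. Conversely, $\Psi\ge\frac2d\psi$, because $s_\mu(t)$ is nonincreasing in $\mu$.
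\end{proof}

Since the datum may change sign, the lower bound does not follow from Theorem~\ref{thm:aronson}. We obtain it from the transfer principle and the following estimate of the mass in large balls. Let $\Theta(r,\tau)=r^d(r^2+\tau)^{-d/2}$. For fixed $\kappa>0$ and all $y\in\rd$,
\begin{equation}\label{eq:ball}
\int_{B_r}G(\kappa\tau,x-y)\,dx\le\int_{B_r}G(\kappa\tau,x)\,dx\simeq\Theta(r,\tau).
\end{equation}

\begin{lemma}\label{lem:mass}
Let $u_0\in L^1\cap L^2(\rd)$ with $M_0=\int_\rd u_0\,dx>0$. There are $r_0,c>0$, depending only on $d$, $\lambda$, $\Lambda$ and $u_0$, such that
\[
\int_{B_r}w_a(\tau)\,dx\ge c\,\Theta(r,\tau)\qquad\text{for all }a\in\cE(\lambda,\Lambda),\ \tau>0,\ r\ge r_0 .
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=\int_{B_r}K_a(\tau,x,y)\,dx$. By \eqref{eq:gauss}, \eqref{eq:holder} and \eqref{eq:ball},
\begin{align*}
\int_{B_r}w_a(\tau)\,dx&=M_0\,\phi(0)+\int_\rd\big(\phi(y)-\phi(0)\big)u_0(y)\,dy\\
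&\ge\Theta(r,\tau)\Big(c_1M_0-C\int_\rd\min\big\{1,|y|^\delta\tau^{-\delta/2}\big\}|u_0(y)|\,dy\Big),
\end{align*}
where $c_1,C>0$ depend only on $d,\lambda,\Lambda$. The last integral tends to $0$ as $\tau\to\infty$. This proves the claim for all $r$ and all $\tau$ larger than some $\tau_0$. For $\tau\le\tau_0$, the conservation of mass and \eqref{eq:gauss} give
\[
\int_{B_r}w_a(\tau)\,dx\ge M_0-C_0\int_{|y|>r/2}|u_0|\,dy-C_0M\int_{|x|>r/2}G(\kappa_2\tau_0,x)\,dx .
\]
For large $r$ the right-hand side is at least $M_0/2$, and $\Theta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
(i) For $\tau\ge1$ we have $G(\lambda\tau,x)\le C(1+\tau+|x|^2)^{-d/2}$. We split the integral \eqref{eq:Z} at $\tau=1$. By Theorem~\ref{thm:main} and Young's inequality,
\[
\|u(t)\|_p\le\|Z_\lambda(t)\star u_0^\#\|_p\le\pi_t\big((0,1]\big)\|u_0\|_p+CM\|P(t)\|_p .
\]
Moreover, $\pi_t((0,1])\le3^{d/2}P(t,x)$ for $x\in B_1$, so that $\pi_t((0,1])\le C\|P(t)\|_p$. Lemma~\ref{lem:P} completes the proof of (i).

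(ii) By linearity we may assume that $\int_\rd u_0\,dx>0$. Since $\Theta(r,\tau)\ge\Theta(r,\tau+1)$, Lemma~\ref{lem:mass} and \eqref{eq:ball} give a constant $c_2>0$ such that
\[
\int_{B_r}w_a(\tau)\,dx\ge c_2\int_{B_r}G(\tau)\star G(1)\,dx,\qquad r\ge r_0 .
\]
We apply Lemma~\ref{lem:transfer} with $\kappa=1$, $v_0=c_2G(1)$ and $\varphi=1_{B_r}$, for rational $r\ge r_0$. By \eqref{eq:Z}, \eqref{eq:ball} and continuity in $r$, for a.e.\ $t$ and all $r\ge r_0$,
\[
\frac1{|B_r|}\int_{B_r}u(t)\,dx\ge c\int\big(1+\tau+r^2\big)^{-d/2}\,\pi_t(d\tau).
\]
The choice $r=r_0+|x|$ shows that the uncentered Hardy--Littlewood maximal function of $u(t)$ is at least $cP(t,x)$ at every $x$, with a smaller $c>0$. The maximal operator is bounded on $L^p(\rd)$ for $1<p\le\infty$, and (ii) follows from Lemma~\ref{lem:P}.

(iii) Let $\ell=(1\ast l)(t)$ and $0<\gamma<1$. The upper bound in \eqref{eq:sbounds} gives $\cR_p(t)\le C\min\{1,\ell^{-\gamma}\}$. The lower bound gives $s_\mu(t)\ge\frac12$ for $\mu\le\frac1{2(1+\ell)}$, and hence $\cR_p(t)\ge c(1+\ell)^{-\gamma}$. For $k=g_{1-\alpha}$ and $t\ge2$, by \eqref{eq:ML},
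\[
\cR_p(t)^{\bar p}\simeq\int_0^{t^{-\alpha}}\mu^{\gamma\bar p}\,\frac{d\mu}\mu+t^{-\alpha\bar p}\int_{t^{-\alpha}}^1\mu^{(\gamma-1)\bar p}\,\frac{d\mu}\mu,
\]
and the three cases follow.
\end{proof}

\begin{remark}
For $\gamma<1$ the rate is a power of $1\ast l$, which is proportional to the mean square displacement. If one exchanges the two kernels of ultraslow diffusion, then $(1\ast l)(t)\simeq t/\log t$ for large $t$, and for $d\le3$ the $L^2$ norm decays like $(t/\log t)^{-d/4}$. The rate $t^{-d/4}$ stated for this example in the introduction of the arXiv version of \cite{KSVZ} therefore needs a logarithmic correction.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:wp}}\label{app:wp}

We reduce the problem to globally Lipschitz nonlinearities, and we solve it by a contraction argument.

\emph{Step 1. Truncation.}
Let $\vartheta\in C^1(\rr)$ be odd and bounded, with $0\le\vartheta'\le1$ and $\vartheta(\sigma)=\sigma$ for $|\sigma|\le\|u_0\|_\infty+1$. The functions $F(t,x,\vartheta(\sigma))$ and $Q(t,x,\vartheta(\sigma))$ satisfy (F) and (Q) with a constant $L$ independent of $N$. By Theorem~\ref{thm:main}, every weak solution of the original or of the truncated equation satisfies
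\begin{equation}\label{eq:apriori}
\|u(t)\|_\infty\le\|u_0\|_\infty,\qquad\|u(t)\|_2\le\|u_0\|_2\qquad\text{for a.e.\ }t>0 .
\end{equation}
So the two equations have the same weak solutions, and we work with the truncated one.

\emph{Step 2. The fixed point.}
For $\mu>0$ let $X_\mu=L^2\big((0,\infty),e^{-\mu t}dt;L^2(\rd)\big)$. For $z\in X_\mu$ let $\mathcal Tz$ be the solution of \eqref{eq:zacher} with $g=Q(z)-\dv F(z)$. Given $z,\tilde z\in X_\mu$, we apply Lemma~\ref{lem:convex} to $w=\mathcal Tz-\mathcal T\tilde z$, with $\Phi=\frac12\|\cdot\|_2^2$ and $\zeta=w$. By Young's inequality,
\[
\cD_\eta\big[\|w\|_2^2\big]\le\int_0^T\eta\,\Big(\|w\|_2^2+L^2\Big(1+\frac1{2\lambda}\Big)\|z-\tilde z\|_2^2\Big)\,dt .
\]
We choose $\eta(t)=e^{-\mu t}-e^{-\mu T}$, and we set $b_\mu=\mu\int_0^\infty e^{-\mu r}k(r)\,dr$. Since $k$ is nonincreasing, $\mu\int_\sigma^\infty e^{-\mu r}k(r)\,dr\le e^{-\mu\sigma}b_\mu$ for $\sigma\ge0$. Hence, for $y\ge0$,
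\[
\cD_\eta[y]=\int_0^Ty(s)\,e^{-\mu s}\,\mu\int_0^{T-s}e^{-\mu r}k(r)\,dr\,ds\ge b_\mu\int_0^T\eta\,y\,ds .
\]
As $\mu\to\infty$ we have $b_\mu\to k(0+)=\infty$. For large $\mu$ we let $T\to\infty$ and find
\[
(b_\mu-1)\,\|\mathcal Tz-\mathcal T\tilde z\|_{X_\mu}^2\le L^2\Big(1+\frac1{2\lambda}\Big)\|z-\tilde z\|_{X_\mu}^2 .
\]
By Lemma~\ref{lem:series}, $\mathcal T0\in X_\mu$. So, for $\mu$ large enough, $\mathcal T$ is a contraction on $X_\mu$, and its fixed point is a weak solution. By \eqref{eq:apriori}, every weak solution belongs to $X_\mu$ and is a fixed point of $\mathcal T$. This gives uniqueness. \qed

\end{document}
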